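\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\h}{\mathfrak h}
\newcommand{\ag}{\mathfrak a}
\newcommand{\sg}{\mathfrak s}
\newcommand{\mg}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{{\rm U}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\wh}{\widehat}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\hv}{h^{\vee}}
\newcommand{\lde}[1]{{}^{e\!}#1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

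\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\title{\Large\bf Center at the critical level for centralizers in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit generators of the Feigin--Frenkel center for every simple Lie
algebra, including those of types $F_4$, $E_6$, $E_7$ and $E_8$. We also show that, for any
finite-dimensional Lie algebra, the leading coefficient of a shifted Segal--Sugawara vector
is a Segal--Sugawara vector for the stabilizer of the shift. Together these results produce free
generators of the center at the critical level for all centralizers covered by
the theorem of Arakawa and Premet. The generators are given by a finite recursion in general, and by a
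closed formula for all nilpotent elements in types $A$ and $C$.
In these two types we deduce that the quantum shift of argument subalgebras
of the centralizers are obtained by symmetrization.
\end{abstract}

\section{Introduction}

Every finite-dimensional complex Lie algebra $\q$ has an affine vertex algebra at the critical level.
Its center $\z(\wh\q)$ is a commutative differential algebra, whose elements are called
Segal--Sugawara vectors. For a simple Lie algebra $\g$ of rank $n$, Feigin and Frenkel \cite{FF}
proved that $\z(\wh\g)$ is freely generated by $n$ vectors and their derivatives.
Formulas for such vectors were found in \cite{CM,CT} for type $A$, in \cite{M13} for types
$B$, $C$, $D$, and in \cite{MRR} for $G_2$. Further formulas in the same types are due to
Yakimova \cite{Y22} and Molev \cite{M21}. To our knowledge, none have been
given for $F_4$, $E_6$, $E_7$ or $E_8$.

Now let $\ag=\g^e$ be the centralizer of a nilpotent element. Panyushev, Premet and
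Yakimova \cite{PPY} found conditions on $e$ under which $\Sr(\ag)^{\ag}$ is a polynomial
algebra, and Arakawa and Premet \cite{AP} used affine $W$-algebras to prove that $\z(\wh\ag)$
is then free as well. The conditions hold for all $e$ in types $A$ and $C$, for
some $e$ in types $B$ and $D$, and for minimal nilpotents outside type $E_8$.
In type $A$, generators of $\z(\wh\ag)$ were written down in \cite{AP} for minimal $e$
and by Molev \cite{M19} for arbitrary $e$. The construction of \cite{M19}
rests on column-determinants and is specific to $\gl_N$.

We will remove the restriction on the type. First we treat $e=0$ and give closed formulas for generators of
$\z(\wh\g)$ for all simple $\g$ (Theorem~\ref{thm:ff}). Then we show how to pass from
$\z(\wh\q)$ to the center associated with a coadjoint stabilizer, for an arbitrary Lie algebra $\q$
(Theorem~\ref{thm:lead}). This yields generators of $\z(\wh\ag)$ for every pair
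$(\g,e)$ covered by \cite{AP} (Theorem~\ref{thm:main}). In this generality they are
obtained from our formulas by a finite recursion. For all nilpotents in $\gl_N$ and
$\spa_N$ we get a closed formula (Theorem~\ref{thm:ac}). It implies the description of the quantum
shift of argument subalgebras of $\U(\ag)$ by symmetrization which was anticipated in
\cite[Conjecture~5.8]{MY} (Corollary~\ref{cor:mf}). We also find that a conjecture
from \cite{Y22} is true for $E_6$ and $E_7$ and false for $E_8$ (Remark~\ref{rem:yak}).

The formulas of Theorem~\ref{thm:ff} were suggested by the Hecke operators of \cite{BK,EFK},
which rely on the fact, going back to \cite{BD}, that the critical line bundle restricts to the canonical bundle on the
orbits in the affine Grassmannian. Theorem~\ref{thm:lead} is an affine counterpart
of \cite[Appendix]{PPY} and \cite[Lemma~1.5]{MY}, and it takes over the role played by the filtration of the
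$W$-algebra in \cite{AP}. Our proofs use neither this geometry nor $W$-algebras, and they do not
assume the Feigin--Frenkel theorem.

\section{Segal--Sugawara vectors}

Let $\ka$ be an invariant symmetric bilinear form on $\q$. Writing $X[r]=Xt^r$, define the Lie algebra
$\wh\q=\q[t,t^{-1}]\oplus\CC\mathbf 1$ with central element $\mathbf 1$ by
\[
\big[X[r],Y[s]\big]=[X,Y][r+s]+r\,\delta_{r,-s}\,\ka(X,Y)\,\mathbf 1 .
\]
The vacuum module $V_\ka(\q)$ is generated by a vector $1$ which is killed by $\q[t]$ and fixed by
$\mathbf 1$. We identify it with $\U(\q_-)$, where $\q_-=t^{-1}\q[t^{-1}]$. The {\em critical level} is
the form
\[
\ka_\q(X,Y)=-\tfrac12\tr_\q(\ad X\ad Y),
\]
and $\z(\wh\q)$ is the space of $\q[t]$-invariants in $V_{\ka_\q}(\q)$. For $\q=\g^e$
this is the level used in \cite{AP,M19}. Indeed, for the grading defined by $e$, we have
$\g^e\cong\g(0)\oplus\g(1)$ as modules over $\g^e(0)$.

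The space $\z(\wh\q)$ is a commutative subalgebra of $\U(\q_-)$, stable under the derivation
$T:X[-r]\mapsto rX[-r-1]$. Its elements $S_1,\dots,S_n$ form a {\em complete set of
Segal--Sugawara vectors} if the $T^rS_i$ with $r\geqslant0$ freely generate it.

We grade $\U(\q_-)$ by $\deg X[-r]=r$. The words {\em order} and {\em symbol} will refer to
the canonical filtration of the enveloping algebra. Let
\[
\pi:\U(\q_-)\to\Sr(\q),\qquad X[-r]\mapsto\delta_{r,1}X,
\]
be the algebra homomorphism. If $S$ is homogeneous and $\pi(S)=P\ne0$, then the symbol of $S$ is the image
$P[-1]$ of $P$ under $X\mapsto X[-1]$. If $\pi(S)=0$, then the order of $S$ is less than its degree.

Let $\g$ be simple, with Cartan subalgebra $\h$ and dual Coxeter number $\hv$, and let
$d_1\leqslant\dots\leqslant d_n$ be the degrees of its basic invariants. We number the simple roots $\al_i$
and the fundamental coweights $\om_i\in\h$ as in Bourbaki. Let $e_\theta,h_\theta,f_\theta$ be the
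$\sll_2$-triple of the highest root. Denote by $\Av$ the equivariant projection of a
finite-dimensional $\g$-module onto its invariants, that is, the average over a compact form of the group.
For $a\in\g$ introduce the formal series
\[
\Ga(a)=\exp\Big(a[-1]+\frac{a[-3]}{3}+\frac{a[-5]}{5}+\cdots\Big).
\]
If $\om$ is a minuscule fundamental coweight, so that $\ad\om$ has eigenvalues $0,\pm1$, set
\begin{equation}\label{min}
\Phi^{\om}=\Av\,\Ga(2\om).
\end{equation}
For $\om=h_\theta$ set
\begin{equation}\label{qmin}
\Phi^{\om}=\int_0^1x^{\hv-2}\Av\big(\Ga(h_\theta)\,\Ga(b_x)\big)\,dx,\qquad
b_x=(2x-1)\,h_\theta+2x\,e_\theta+2(1-x)f_\theta .
\end{equation}
The operations are performed degree by degree, and in each degree the integrand is a polynomial in $x$.
Let $\Phi^\om_m\in\U(\g_-)$ be the component of degree $m$.

\begin{thm}\label{thm:ff}
All elements $\Phi^\om_m$ belong to $\z(\wh\g)$. For the coweights
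\[
\begin{array}{c|cccc}
\g& A_n,\ B_n,\ E_6\ &\ C_n\ &\ E_7\ &\ G_2,\ F_4,\ E_8\\ \hline
\om&\om_1&\om_n&\om_7&h_\theta
\end{array}
\]
the elements $\Phi^\om_{d_1},\dots,\Phi^\om_{d_n}$ form a complete set of Segal--Sugawara
vectors. In type $D_n$ a complete set is
$\Phi^{\om_n}_2,\Phi^{\om_n}_4,\dots,\Phi^{\om_n}_{2n-2},\Phi^{\om_{n-1}}_n$.
\end{thm}

To pass to centralizers, return to an arbitrary $\q$ and take $\chi\in\q^*$, with stabilizer
$\q^\chi$. Let $D$ and $\partial_\chi$ be the derivations of $\U(\q_-)$ and $\Sr(\q)$ given by
\[
D:X[-r]\mapsto\delta_{r,1}\,\chi(X),\qquad \partial_\chi:X\mapsto\chi(X).
\]
We have $DT=TD$ and $\pi D=\partial_\chi\pi$. The automorphism $e^{sD}$ is the shift
$X[-1]\mapsto X[-1]+s\chi(X)$. For $S\ne0$ let $\nu(S)$ be the degree of the polynomial $e^{sD}S$ in $s$, and let
\[
{}^{\chi\!}S=\frac{1}{\nu(S)!}\,D^{\nu(S)}S
\]
be its leading coefficient. For $P\in\Sr(\q)$ define $\nu(P)$ and ${}^{\chi\!}P$ in the same way,
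using $\partial_\chi$.

\begin{thm}\label{thm:lead}
Let $\q$ be any finite-dimensional Lie algebra, $\chi\in\q^*$ and $\ag=\q^\chi$.
If $S\in\z(\wh\q)$ is nonzero, then ${}^{\chi\!}S$ lies in $\U(\ag_-)$ and belongs to $\z(\wh\ag)$.
\end{thm}

Observe that the level changes here, since $\ka_\ag$ is in general not the restriction of $\ka_\q$.

Now let $e\in\g$ be nilpotent and let $\chi=(e,\cdot\,)$ for a nondegenerate invariant form on $\g$.
Then $\ag=\g^e$, and we write $\lde S$ and $\lde P$ for the leading coefficients.
For homogeneous $P\in\Sr(\g)^\g$ the element $\lde P$ lies in $\Sr(\ag)^\ag$, and up to a scalar it is the invariant
studied in \cite{PPY}; see \cite[Appendix]{PPY}. The hypothesis of \cite{AP} is the following.

\begin{itemize}
\item[(G)] The non-regular elements of $\ag^*$ form a subset of codimension at least $2$, and
$\Sr(\g)^\g$ has homogeneous generators $P_i$ of degrees $d_i$ with
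$\sum_i\deg\lde P_i=(\dim\ag+n)/2$.
\end{itemize}

Assuming (G), we define $S_1,\dots,S_n\in\z(\wh\g)$ one after another. Let
$\Phi_{(1)},\dots,\Phi_{(n)}$ be the complete set of Theorem~\ref{thm:ff}. Its proof will show that
the $\pi(\Phi_{(k)})$ generate $\Sr(\g)^\g$.

\begin{itemize}
\item[(a)] Write $P_i$ as a polynomial in the $\pi(\Phi_{(k)})$, and let $S$ be the same polynomial
in the $\Phi_{(k)}$.
\item[(b)] As long as $\nu(S)>\nu(P_i)$, write $\lde S$ as a polynomial in the $T^r(\lde S_k)$
with $k<i$, and subtract from $S$ the same polynomial in the $T^rS_k$. The final value of $S$ is $S_i$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra of any type and let $e$ satisfy {\rm(G)}.
The polynomials required in {\rm(b)} exist and are unique, and each subtraction lowers $\nu(S)$.
The elements $\lde S_1,\dots,\lde S_n$ form a complete set of Segal--Sugawara vectors for
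$\ag$, and $\pi(\lde S_i)=\lde P_i$.
\end{thm}

Without (G), Theorems~\ref{thm:ff} and \ref{thm:lead} still provide elements of $\z(\wh\ag)$, but we
make no claim of completeness. Even $\Sr(\ag)^\ag$ need not be free in that case \cite{Y07}.

In types $A$ and $C$ the recursion can be avoided. For $\g=\gl_N$ set $F_{ij}=E_{ij}$ and $M=N$,
and let $m$ run over $1,\dots,N$. For $\g=\spa_N$ set
$F_{ij}=E_{ij}-\varepsilon_i\varepsilon_jE_{N+1-j,\,N+1-i}$ and $M=N+1$,
and let $m$ run over $2,4,\dots,N$. Here $\varepsilon_i=1$ for $i\leqslant N/2$ and $\varepsilon_i=-1$ otherwise.
Let $\De_m\in\Sr(\g)^\g$ be the sum of the principal $m\times m$ minors of $F=[F_{ij}]$.

Suppose that $e$ has Jordan blocks of sizes $\la_1\geqslant\la_2\geqslant\cdots$, and take $\chi(X)=\tr eX$. Put
\[
k_m=\min\{k\mid \la_1+\dots+\la_k\geqslant m\},\qquad N'=\sum_{\la_i\geqslant2}\la_i .
\]
As we recall in Section~\ref{sec:cent}, $\lde\De_m$ has degree $k_m$. Thus it is the coefficient of $s^{m-k_m}$
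in the sum of the principal $m\times m$ minors of $[F_{ij}+s\chi(F_{ij})]$.

Let $\varpi$ denote the symmetrization map from the symmetric algebra to the enveloping algebra.
For $P\in\Sr(\g)$ let $\varpi_k(P)\in\U(\g_-)$ be obtained by substituting
\[
X\mapsto X[-1]+\frac{X[-2]}{2}+\frac{X[-3]}{3}+\cdots
\]
in $P$, symmetrizing, and taking the component of degree $k$. If $P$ has degree $k$, this is just $\varpi(P[-1])$.

\begin{thm}\label{thm:ac}
For any nilpotent element $e$ of $\gl_N$ or $\spa_N$, the elements
\begin{equation}\label{closed}
\phi_m=\varpi\big(\lde\De_m[-1]\big)+\sum_{\substack{1\leqslant r<m/2\\ m-2r\geqslant N'}}
\frac{(M-m+2r)!}{(M-m)!}\ \varpi_{k_m}\big(\lde\De_{m-2r}\big)
\end{equation}
form a complete set of Segal--Sugawara vectors for $\ag=\g^e$.
\end{thm}

\begin{examples}
If $e$ has at most one Jordan block of size one, then the sum in \eqref{closed} is empty.
The symmetrized invariants $\varpi(\lde\De_m[-1])$ then form a complete set by themselves.

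Expanding the exponential in \eqref{min} gives
\[
\Phi^\om_m=\sum_{\mu}\frac{2^{\ell}}{z_\mu}\,\Av\big(\om[-\mu_1]\cdots\om[-\mu_\ell]\big),
\]
where $\mu=(\mu_1,\dots,\mu_\ell)$ runs over the partitions of $m$ into odd parts, and $z_\mu$ is the order of
the centralizer of a permutation of cycle type $\mu$.

For $E_8$ the weight in \eqref{qmin} is $x^{28}$, and a complete set consists of the components of degrees
$2,8,12,14,18,20,24,30$. \qed
\end{examples}

For $\eta\in\ag^*$ consider the homomorphism
\[
\varrho_\eta:\U(\ag_-)\to\U(\ag)[z^{-1}],\qquad X[-r]\mapsto Xz^{-r}+\delta_{r,1}\,\eta(X).
\]
The coefficients of the polynomials $\varrho_\eta(S)$ with $S\in\z(\wh\ag)$ generate the
{\em quantum shift of argument subalgebra} $\Ac_\eta\subset\U(\ag)$. It is commutative, and if (G) holds and
$\eta$ is regular, it quantizes the Mishchenko--Fomenko subalgebra of $\Sr(\ag)$ \cite[Theorem~1.3]{AP}.
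Since $\varrho_\eta T=-\partial_z\varrho_\eta$, it is enough to let $S$ run over a complete set.
Theorem~\ref{thm:main} therefore gives generators of $\Ac_\eta$ whenever (G) holds. In types $A$ and $C$ they simplify.

\begin{cor}\label{cor:mf}
Let $e$ be any nilpotent element of $\gl_N$ or $\spa_N$, and let $\eta\in\ag^*$ be arbitrary.
Then $\Ac_\eta$ is generated by the elements $\varpi\big(\partial_\eta^{\,i}(\lde\De_m)\big)$ with
$0\leqslant i<k_m$.
\end{cor}

\begin{proof}
Let $c_{a,b}$ be the coefficient of $u^a$ in $(-\log(1-u))^b$. For $P\in\Sr^l(\ag)$ we have
\[
\varrho_\eta\,\varpi_k(P)=\sum_{i=0}^{l}\frac{c_{k-i,\,l-i}}{i!}\,\varpi(\partial_\eta^{\,i}P)\,z^{i-k}.
\]
By linearity it suffices to check this for $P=X^l$, where it is the binomial formula.
Hence the coefficient of $z^{i-k_m}$ in $\varrho_\eta(\phi_m)$ is
$\varpi\big(\partial_\eta^{\,i}(\lde\De_m)\big)/i!$ plus a linear combination of such elements with smaller $m$.
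Induction on $m$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:yak}
Yakimova \cite{Y22} introduced the linear map ${\sf m}:X^k\mapsto(\ad X)^3\otimes X^{k-3}$ on $\Sr^k(\g)$.
She constructed a Segal--Sugawara vector from any invariant whose iterated images under $\sf m$
stay in $\Sr(\g)$, with $\ad\g$ identified with $\g$. She conjectured that every exceptional
Lie algebra has generating invariants of this kind.

For minuscule $\om$ we have ${\sf m}\Av(\om^k)=\Av(\om^{k-2})$. So in the case \eqref{min} her theorem is another way
to lift the invariants $\Av(\om^k)$. We prove below that these invariants generate, which gives the conjecture for $E_6$ and $E_7$.

The conjecture fails for $E_8$. Put $p_k(X)=\tr(\ad X)^k$. The values of $(p_2,p_4,p_6,p_8)$ are
$(120,144,240,624)$ at a coroot and $(240,576,1920,7296)$ at a sum of two orthogonal coroots.
As $d_2=8$, it follows that $p_4=p_2^2/100$ and $p_6=p_2^3/7200$, and that $p_2^4$ and $p_8$ span the invariants of degree $8$.
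Differentiating $p_4$ shows that the component of $(\ad X)^3$ orthogonal to $\ad\g$ is
$C=(\ad X)^3-\frac{p_2}{100}\ad X$. Suppose that $H\in\Sr^8(\g)^\g$ and
${\sf m}(H)\in\ad\g\otimes\Sr^5(\g)$. As a linear form on polynomials of degree $8$, the element $H$ then kills
\[
\tr\big(C(\ad X)^5\big)=p_8-\tfrac1{100}\,p_2p_6\qquad\text{and}\qquad
p_2\tr\big(C(\ad X)^3\big)=\big(\tfrac1{7200}-\tfrac1{10000}\big)p_2^4 .
\]
Hence $H=0$. \qed
\end{remark}

In all proofs, completeness will come from the following commutative result. Under (G),
\begin{equation}\label{jets}
\Sr(\ag_-)^{\ag[t]}\ \text{ is freely generated by the elements }\ T^r\big(\lde P_i[-1]\big),\quad r\geqslant0,
\end{equation}
where $\ag_-$ is regarded as the module $\ag[t,t^{-1}]/\ag[t]$. This is \cite[Theorem~3.2]{AP};
for $e=0$, where (G) holds for any homogeneous generators, it goes back to \cite{RT}.
The symbol of a Segal--Sugawara vector is $\ag[t]$-invariant. By induction on the order, homogeneous vectors
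$v_i\in\z(\wh\ag)$ with $\pi(v_i)=\lde P_i$ therefore form a complete set.

\section{Proof of Theorem~\ref{thm:ff}}

We begin with a formula valid for any $\q$ and $\ka$. Complete $V=V_\ka(\q)=\U(\q_-)$ with respect to the
degree. The completion contains the group $Q$ of all elements $g=\exp p$ with $p\in t^{-1}\q[[t^{-1}]]$.
Put $\Ad_g=e^{\ad p}$ and $g'g^{-1}=\sum_{k\geqslant1}(\ad p)^{k-1}p'/k!$, with brackets taken in
$\q((t^{-1}))$ and $p'=dp/dt$. For $\xi\in\q[t]$ we have the identity of operators
\begin{equation}\label{conj}
\xi\,g=g\,\big(\Ad_g^{-1}\xi-\Res\ka(\xi,g'g^{-1})\big),
\end{equation}
where $\Res$ is the coefficient of $t^{-1}$. Indeed, the central term of a bracket $[p,\zeta]$ is
$\Res\ka(p',\zeta)$. So the central term of $g^{-1}\xi g$ equals
$-\sum_{k\geqslant1}\Res\ka\big(p',(-\ad p)^{k-1}\xi\big)/k!$, and \eqref{conj} follows from the invariance of $\ka$.

Now take $\q=\g$. Normalize the invariant form by $(h_\theta,h_\theta)=2$, so that
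$\ka_\g=-\hv(\ ,\ )$. For dual bases $y_i$, $y^i$ of $\g$ we have
$\sum_i[y^i,[y_i,a]]=2\hv a$.

Note that $\Ga(a)=\exp\big(\frac a2\log\frac{t+1}{t-1}\big)$. If $[a,y]=jy$, then
$\Ad_{\Ga(a)}^{-1}$ multiplies $y$ by $\big(\frac{t-1}{t+1}\big)^{j/2}$. For $j=0,\pm2$ it therefore takes
$(t+j/2)\,y$ to $(t-j/2)\,y$. Since $\Ga(a)'\,\Ga(a)^{-1}=-a/(t^2-1)$, formula \eqref{conj} gives
\begin{equation}\label{key}
\Big(y[1]+\tfrac12[a,y][0]\Big)\,\Ga(a)=\Ga(a)\,\Big(y[1]-\tfrac12[a,y][0]-\hv(a,y)\Big)
\end{equation}
whenever $y$ is a sum of eigenvectors of $\ad a$ with eigenvalues $0,\pm2$.

The map
\[
\delta:V\to\g\otimes V,\qquad v\mapsto\sum_iy^i\otimes y_i[1]\,v,
\]
is $\g$-equivariant, and $\g[t]$ is generated by $\g$ and $\g t$. Hence $\Av v$ lies in $\z(\wh\g)$ as soon as
$\delta v\equiv0$, where $\equiv$ denotes congruence modulo the kernel of $\Av$ on $\g\otimes V$.
This kernel contains the image of every element of $\g$, so that
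\begin{equation}\label{cong}
x\otimes y[0]\,v\equiv[x,y]\otimes v,\qquad x,y\in\g .
\end{equation}
We will apply these remarks to series, degree by degree.

\paragraph{Minuscule coweights.}
Let $a=2\om$. Then \eqref{key} holds for all $y\in\g$. Applying it to the vacuum vector, we get
$y[1]\,\Ga(a)=\frac12[y,a][0]\,\Ga(a)-\hv(a,y)\,\Ga(a)$. By \eqref{cong},
\[
\delta\,\Ga(a)\equiv\Big(\tfrac12\sum_i[y^i,[y_i,a]]-\hv a\Big)\otimes\Ga(a)=0 .
\]
Thus all components of \eqref{min} belong to $\z(\wh\g)$.

\paragraph{The coweight $h_\theta$.}
Identify the span $\sg$ of $e_\theta,h_\theta,f_\theta$ with $\sll_2$, so that $(y,z)=\tr yz$ on $\sg$.
Set $a=h_\theta$ and $c=\hv-2$. Let $\Sigma$ be the sphere of Hermitian matrices $b\in\sg$ with $b^2=1$,
and let $db$ be its ${\rm SU}_2$-invariant probability measure. The function $x=\frac14\big(2+(a,b)\big)$ on $\Sigma$ is uniformly
distributed on $[0,1]$. If $0<x<1$, then $b$ is conjugate to $b_x$ by a diagonal matrix, which fixes $a$.
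Therefore \eqref{qmin} equals $\Av\Psi$, where
\[
\Psi=\int_\Sigma x^c\,\gamma\,db,\qquad \gamma=\Ga(a)\,\Ga(b).
\]
We compute $y[1]\,\Psi$ separately for $y\in\sg^\perp$ and for $y\in\sg$.

The $\sg$-module $\sg^\perp$ is a sum of trivial and two-dimensional modules. On a two-dimensional
summand $\Ad_\gamma^{-1}$ acts as the matrix $(t-b)(t-a)/(t^2-1)$. So for all $y\in\sg^\perp$ it takes
$yt+[a,y]$ to the element $yt-[b,y]$ of $\g[t]$. The residue in \eqref{conj} vanishes because
$\gamma'\gamma^{-1}$ has coefficients in $\sg$. Hence
\begin{equation}\label{perp}
y[1]\,\Psi=[y,a][0]\,\Psi,\qquad y\in\sg^\perp .
\end{equation}

For $y\in\sg$, relation \eqref{key} applies to both $a$ and $b$, and gives the equality of vectors
\begin{equation}\label{twice}
y[1]\,\gamma=\tfrac12[y,a][0]\,\gamma-\tfrac12\,\Ga(a)\,[a+b,y][0]\,\Ga(b)-\hv(a+b,y)\,\gamma .
\end{equation}
We integrate the middle term by parts. For $z\in\sg$ let $L_z$ be the derivative along the vector field
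$b\mapsto[z,b]$ on $\sg$. Then $z[0]\,\Ga(b)=L_z\Ga(b)$. Moreover, $\int_\Sigma L_zf\,db=0$ for every polynomial $f$,
since this holds for $z\in\mathfrak{su}_2$ and is linear in $z$. Let $z_i$, $z^i$ be dual bases of $\sg$, and write
$[a+b,y]=\sum_if_i\,z_i$ with $f_i=([a+b,y],z^i)$. Then
\[
\sum_iL_{z_i}f_i=\tr_\sg(\ad y\ad b)=4\,(b,y).
\]
On $\Sigma$ we have $a^2=b^2=1$ and $ab+ba=(a,b)$. This gives $[[b,a],a]=4b-2(a,b)\,a$, and the same
with $a$ and $b$ exchanged. Hence $[[b,a],a+b]=8x\,(b-a)$, and
\[
\sum_if_i\,L_{z_i}x=\tfrac14\big(a,[[a+b,y],b]\big)=\tfrac14\big([[b,a],a+b],y\big)=2x\,(b-a,y).
\]
Consequently,
\[
\int_\Sigma x^c\,[a+b,y][0]\,\Ga(b)\,db=-\int_\Sigma x^c\,\big(4b+2c\,(b-a),y\big)\,\Ga(b)\,db .
\]
After integration, the last two terms of \eqref{twice} thus contribute $\gamma$ multiplied by the scalar
$\big(2b+c\,(b-a)-\hv(a+b),\,y\big)$. Our choice of $c$ makes $b$ cancel, and so
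\begin{equation}\label{ins}
y[1]\,\Psi=\tfrac12[y,a][0]\,\Psi-(2\hv-2)\,(a,y)\,\Psi,\qquad y\in\sg .
\end{equation}

The sum $\sum_i[y^i,[y_i,a]]$ equals $4a$ when taken over dual bases of $\sg$, and hence $(2\hv-4)\,a$ over
dual bases of $\sg^\perp$. By \eqref{cong}, \eqref{perp} and \eqref{ins},
\[
\delta\,\Psi\equiv\big((2\hv-4)+2-(2\hv-2)\big)\,a\otimes\Psi=0 .
\]
This proves the first part of the theorem.

\paragraph{Symbols.}
We have $\pi(\Ga(a))=e^a$. Also, $h_\theta+b_x$ has square $4x$, so for $x>0$ it is conjugate to $2\sqrt x\,h_\theta$. Therefore
$\pi(\Phi^\om_m)$ equals
\[
\frac{2^m}{m!}\Av(\om^m)\qquad\text{or}\qquad\frac{2^m}{m!\,(\hv-1+m/2)}\Av(\om^m)
\]
in the cases \eqref{min} and \eqref{qmin}, respectively. In view of \eqref{jets}, it remains to show that
the elements $\Av(\om^m)$, for the pairs $(\om,m)$ listed in the theorem, generate $\Sr(\g)^\g$.

Identify $\Sr(\g)^\g$ with $\Sr(\h)^W$ by restriction, where $W$ is the Weyl group.
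Expanding Harish-Chandra's formula for the Fourier transform of a compact orbit \cite[Sec.~7.5]{BGV}, we find that
$\Av(\om^m)$ is a nonzero multiple of
\begin{equation}\label{hc}
\sum_{\mu\in W\om}\mu^{m+d}\prod_{\al:\ \langle\al,\mu\rangle>0}\frac1{\al^\vee}\,.
\end{equation}
Here $\al$ runs over the roots, and $d$ is the number of factors in the product.

\paragraph{Passage to the dual Lie algebra.}
We will express \eqref{hc} as a matrix coefficient. Identities of this kind are known from the geometric Satake
correspondence \cite{G,BKK}, and a product formula like \eqref{prod} below occurs in \cite{K79}. We give a direct argument.

Let $\check\g$ be the Langlands dual Lie algebra. It has the Cartan subalgebra $\h^*$, the simple roots $\al_i^\vee$,
and Chevalley generators $\check e_i,\check f_i$ with $[\check e_i,\check f_i]=\al_i$.
Let $\check{\mathfrak b}$ be the standard Borel subalgebra, and let $\check N_\pm$ be the two standard maximal unipotent subgroups.
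Write $2\rho=\sum r_i\al_i$. Then $\check e=\sum r_i\check e_i$, $2\rho$ and $\check f=\sum\check f_i$ form a principal $\sll_2$-triple.

Let $Z_k$ be the $2k$-eigenspace of $\ad2\rho$ in the centralizer of $\check e$. By Kostant's theorems \cite{K63,K78},
$\dim Z_k$ is the number of $i$ with $d_i=k+1$, and restriction gives isomorphisms
\[
\Sr(\h)^W\cong\CC[\check\g]^{\check\g}\cong\CC[\check f+\check{\mathfrak b}]^{\check N_+}
\cong\CC\big[\check f+\textstyle\bigoplus_kZ_k\big].
\]
Linear forms on $Z_k$ correspond to generators of degree $k+1$. Hence invariants of degrees $d_1,\dots,d_n$ generate,
provided that for each $k$ the differentials at $\check f$ of those of degree $k+1$ are linearly independent on $Z_k$.

Let $L$ be the irreducible $\check\g$-module with highest weight $\om$ and highest vector $v$. The weight $\om$ is either minuscule or
the highest short root of $\check\g$, so the nonzero weights of $L$ form the orbit $W\om$.
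Put $l=\langle2\rho,\om\rangle$. Then $\check f^{\,l}v$ spans the lowest weight space. Let $v^*$ be the linear form
which equals $1$ on this vector and vanishes on the other weight spaces. The functions
\[
A_j(X)=v^*(X^jv),\qquad X\in\check f+\check{\mathfrak b},
\]
are $\check N_+$-invariant. The element of $\Sr(\h)^W$ corresponding to $A_j$ is $\xi\mapsto A_j(\check f+\xi)$.
We claim that $A_{l+m}$ is a nonzero multiple of \eqref{hc}.

For regular $\xi\in\h^*$ we have $\check f+\xi=u\,\xi\,u^{-1}$ for a unique $u\in\check N_-$, which depends regularly on $\xi$. Hence
\[
A_j(\check f+\xi)=\sum_{\mu\in W\om}R_\mu(\xi)\,\langle\xi,\mu\rangle^j,\qquad j\geqslant1,
\]
where the rational functions $R_\mu$ have poles only on the root hyperplanes, and $R_\om=v^*(uv)$.
These equations determine the $R_\mu$, so $R_{w\mu}=w(R_\mu)$ for $w\in W$.

Solve the equation $(\check f+\xi)\,uv=\langle\xi,\om\rangle\,uv$ successively, starting from the highest weight. This expresses $R_\om$
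as a linear combination of products $\prod_{j=1}^l(\om-\mu_j)^{-1}$, in each of which the $\mu_j\ne\om$ are distinct weights of $L$.
For $\al>0$, exactly $\langle\al,\om\rangle$ weights $\mu\ne\om$ have $\om-\mu$ proportional to $\al^\vee$.
This bounds the order of the pole along $\al^\vee=0$. As $R_\om$ is homogeneous of degree $-l=-\sum_{\al>0}\langle\al,\om\rangle$, we obtain
\begin{equation}\label{prod}
R_\om={\rm const}\cdot\prod_{\al>0}(\al^\vee)^{-\langle\al,\om\rangle}.
\end{equation}
The constant is nonzero because $A_l=1$. All the numbers $\langle\al,\om\rangle$ here are $0$ or $1$, except that
$\langle\al,\om\rangle=2$ when $\al^\vee=\om=h_\theta$. Accordingly $l=d$ in the minuscule case and $l=d+1$ for $h_\theta$.
The claim follows in both cases.

Next we find the differential of $A_{l+k+1}$ at $\check f$ on an element $z\in Z_k$. Comparing weights, we get
\[
\frac{dA_{l+k+1}(z)}{(l+k+1)!}=\frac{d}{d\varepsilon}\,v^*\big(e^{\check f+\varepsilon z}v\big)\Big|_{\varepsilon=0}
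=\int_0^1\varphi(s)\,ds,\qquad\varphi(s)=v^*\big(e^{(1-s)\check f}z\,e^{s\check f}v\big).
\]
We can write $\varphi$ in two ways,
\[
\varphi(s)=v^*\big(e^{\check f}\,(e^{-s\ad\check f}z)\,v\big)=v^*\big((e^{(1-s)\ad\check f}z)\,e^{\check f}v\big).
\]
It is a polynomial of degree at most $2k$. For $j<k$ the element $(\ad\check f)^jz$ is a sum of positive root vectors,
so it kills both $v$ and $v^*$. Thus $\varphi$ is divisible by $s^k$ and by $(1-s)^k$. Reading off the coefficient of $s^k$, we find
\[
\varphi(s)=\frac{(-1)^k}{k!\,l!}\,\langle\xi,\om\rangle\,s^k(1-s)^k,\qquad\xi=(\ad\check f)^kz\in\h^* .
\]
So, up to a nonzero factor, the differential of $\Av(\om^{k+1})$ on $Z_k$ is $z\mapsto\langle\xi,\om\rangle$.

\paragraph{Linear independence.}
The map $z\mapsto\xi$ is injective, and $[\check e,[\check f,\xi]]=k(k+1)\,\xi$. In the coordinates
$x_i=\langle\xi,\om_i\rangle$ this equation reads
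\begin{equation}\label{eig}
k(k+1)\,x_i=r_i\sum_j\langle\al_j,\al_i^\vee\rangle\,x_j,\qquad i=1,\dots,n .
\end{equation}
Hence, if the coordinates vanish at a node of the Dynkin diagram and at all but one of its neighbors, they also vanish at the remaining
neighbor. Outside type $D$ we have $\dim Z_k\leqslant1$, and we must show that $\langle\xi,\om\rangle=0$ forces $\xi=0$.
The coweight $h_\theta$ equals $\om_2$, $\om_1$, $\om_8$ for $G_2$, $F_4$, $E_8$, respectively.
So in every case $\om$ is the fundamental coweight of an end node.

In types $A$, $B$, $C$, $F$, $G$ the diagram is a chain, and the vanishing spreads to all nodes.

In type $E$ it spreads as far as the branch node $4$. If $x_2=0$, it spreads to all nodes.
Otherwise \eqref{eig} with $i=2$ gives $k(k+1)=2r_2$, which is $44$, $98$, $272$ for $E_6$, $E_7$, $E_8$, respectively.
The first two values give no integer $k$. The third gives $k=16$, but $17$ is not a degree of $E_8$.

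In type $D_n$, either of the conditions $x_{n-1}=0$ and $x_n=0$ gives $x_{n-2}=0$, and both together give $\xi=0$.
If exactly one of them holds, then \eqref{eig} at the other node gives $k(k+1)=2r_n=n(n-1)$, that is, $k=n-1$.
This settles all $k\ne n-1$. If $n$ is even, then $\dim Z_{n-1}=2$, and we have just seen that $x_{n-1}$ and $x_n$ are independent on this space.
If $n$ is odd, then the solutions of \eqref{eig} with $k=n-1$ are the multiples of $\al_{n-1}-\al_n$, for which $x_{n-1}\ne0$.
This completes the proof of Theorem~\ref{thm:ff}.

\section{Proofs of Theorems~\ref{thm:lead}, \ref{thm:main} and \ref{thm:ac}}\label{sec:cent}

Let $\q$, $\chi$ and $\ag=\q^\chi$ be as in Theorem~\ref{thm:lead}, and let $A\subset Q$ be the subgroup
$\exp\big(t^{-1}\ag[[t^{-1}]]\big)$. Denote by $\Oc$ the algebra of functions of $g\in Q$ which are polynomials in the coefficients of $\log g$.
We let $f\in\Oc$ act on $\Sr(\q_-)$ as the corresponding differential operator with constant coefficients, and
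transfer this action to $V=\U(\q_-)$ by symmetrization. In the completion we then have
\[
f\cdot g=f(g)\,g,\qquad g\in Q .
\]
The homogeneous components of the elements $g$ span $V$, so identities between our operators may be checked on $Q$.
The action has the following properties.

\begin{itemize}
\item[(i)] If $f(1)=0$, then $f$ lowers the order. It acts on symbols as the derivation given by its linear part.
\item[(ii)] Each $f$ preserves $\U(\ag_-)$, and its action there depends only on $f|_A$.
\item[(iii)] The derivation $D$ acts as the function $g\mapsto\Res\chi(\log g)$.
\item[(iv)] For $\xi\in\q[t]$, the commutator $[f,\xi]$ acts as the function
\[
\xi(f):g\mapsto\frac{d}{d\varepsilon}f\big(g\exp\varepsilon(\Ad_g^{-1}\xi)_-\big)\Big|_{\varepsilon=0},
\]
where the subscript denotes the part with negative powers of $t$.
\end{itemize}

The first three are immediate. The fourth holds because, by \eqref{conj}, the vector $\xi g$ equals $g\,(\Ad_g^{-1}\xi)_-$ plus a multiple of $g$.
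In particular, for $y\in\q$ and $r\geqslant0$ the commutator $[D,y[r]]$ acts as the function
\[
f_{y,r}(g)=\Res\,t^r\chi(\Ad_g^{-1}y),
\]
and so it commutes with $D$.

\begin{proof}[Proof of Theorem~\ref{thm:lead}]
We have $e^{sD}y[r]\,e^{-sD}=y[r]+sf_{y,r}$, and this operator kills $e^{sD}S$.
Write $e^{sD}S=v\,s^{j}-w\,s^{j-1}+\cdots$, where $v={}^{\chi\!}S$, and $w=0$ if $j=0$. The two highest powers of $s$ give
\begin{equation}\label{two}
f_{y,r}\,v=0,\qquad y[r]\,v=f_{y,r}\,w\qquad\text{for all }y\in\q,\ r\geqslant0 .
\end{equation}

By (i), $f_{y,r}$ acts on symbols as the derivation $X[-i]\mapsto\delta_{i,r+1}\,\chi([y,X])$.
The forms $\chi([y,\cdot\,])$ span the annihilator of $\ag$. So the symbol of a vector killed by all $f_{y,r}$ lies in $\Sr(\ag_-)$.
The functions $f_{y,r}$ vanish on $A$, and hence kill $\U(\ag_-)$ by (ii). Induction on the order now shows that $v\in\U(\ag_-)$.

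It remains to compute $y[r]\,v$ for $y\in\ag$. Choose a vector space complement $\mg$ to $\ag$ in $\q$, with basis $x_b$. Let $x_b^*$ be the dual
basis of $(\q/\ag)^*$. For $x\in\q$ consider the formal power series
\[
\psi_x(p)=\chi\big(e^{-\ad p}x-x\big),\qquad p\in\mg .
\]
The linear parts $\chi([x_b,p])$ of the series $\psi_{x_b}$ form a basis of $\mg^*$, so these series are formal coordinates on $\mg$.
For $y\in\ag$ the series $\psi_y$ has no linear part, and its quadratic part is
\[
\tfrac12\,\chi\big([[y,p],p]\big)=\tfrac12\sum_bx_b^*([y,p])\,\chi([x_b,p]).
\]
Hence there are power series $G_b$ such that
\begin{equation}\label{div}
\psi_y=\sum_bG_b\,\psi_{x_b},\qquad G_b(p)=\tfrac12\,x_b^*([y,p])+\text{terms of degree}\geqslant2 .
\end{equation}

Each $g\in Q$ factors uniquely as $g=\exp(p(t))\,u$ with $p(t)\in t^{-1}\mg[[t^{-1}]]$ and $u\in A$.
The coefficients of $p(t)$ are found one at a time and belong to $\Oc$. Since $\chi\circ\Ad_u^{-1}=\chi$, we have
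\[
\psi_x(p(t))=\sum_{r\geqslant0}f_{x,r}(g)\,t^{-r-1}.
\]
Similarly, write $G_b(p(t))=\sum_{r\geqslant1}G_{b,r}(g)\,t^{-r}$. The functions $G_{b,r}\in\Oc$ vanish on $A$, so they kill $v$.
By \eqref{div} we have $f_{y,r}=\sum_b\sum_{i=0}^{r-1}G_{b,r-i}\,f_{x_b,i}$. Using \eqref{two} for $y$ and for the $x_b$, and then (iv), we get
\begin{equation}\label{anom}
y[r]\,v=\sum_b\sum_{i=0}^{r-1}G_{b,r-i}\,x_b[i]\,v=\Theta\,v,\qquad
\Theta=\sum_b\sum_{i=0}^{r-1}x_b[i]\,(G_{b,r-i})\in\Oc .
\end{equation}

By (ii) we only need the values $\Theta(u)$ for $u\in A$. Let $Y$ and $R$ be the operators induced on $\q/\ag\cong\mg$ by $\ad y$ and $\Ad_u$.
Write $R=\sum R_k\,t^{-k}$ and $R^{-1}=\sum\widetilde R_l\,t^{-l}$. Along the curve
$u\exp\varepsilon(\Ad_u^{-1}x_bt^i)_-$ the series $p(t)$ vanishes at $\varepsilon=0$ and has the derivative $R\,(R^{-1}t^i)_-\,x_b$ there.
So only the linear part of $G_b$ contributes, and
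\[
\Theta(u)=\frac12\sum_{i=0}^{r-1}\ \sum_{\substack{k+l=r\\ l>i}}\tr YR_k\widetilde R_l
=\frac12\sum_{k+l=r}l\,\tr YR_k\widetilde R_l=\frac12\Res\,t^r\tr YR'R^{-1}.
\]
The operator $R'R^{-1}$ is induced by $\ad(u'u^{-1})$. Moreover,
$\frac12\tr_{\q/\ag}(\ad y\ad z)=\ka_\ag(y,z)-\ka_\q(y,z)$ for $y,z\in\ag$. Therefore
\[
\Theta(u)=\Res\,(\ka_\ag-\ka_\q)\big(y[r],u'u^{-1}\big).
\]
By \eqref{conj}, the action of $y[r]$ on $\U(\ag_-)$ at the level $\ka_\ag$ equals its action at the level $\ka_\q$ minus
the action of this very function. Thus \eqref{anom} says that $v\in\z(\wh\ag)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Include $e$ in an $\sll_2$-triple $e,h,f$, taking $h=0$ if $e=0$, and call the eigenvalues of $\ad h$ {\em weights}.
The derivation $D$ lowers the degree by $1$ and raises the weight by $2$. Elements of $\z(\wh\g)$ have weight zero.
So if $S\in\z(\wh\g)$ has degree $m$ and $\nu(S)=j$, then $\lde S$ has degree $m-j$ and weight $2j$.
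It lies in $\z(\wh\ag)$ by Theorem~\ref{thm:lead}.

Put $\nu_k=\nu(P_k)$. Suppose that for $k<i$ we have constructed $S_k$ of degree $d_k$ with $\pi(S_k)=P_k$ and $\nu(S_k)=\nu_k$.
Then $\pi(\lde S_k)=\lde P_k$, so $T^r(\lde S_k)$ has the symbol $T^r(\lde P_k[-1])$.
By \eqref{jets} these elements are algebraically independent, which gives the uniqueness in (b).

Let $S\in\z(\wh\g)$ have degree $d_i$ and $\pi(S)=P_i$, as is the case after step (a). Then $j=\nu(S)\geqslant\nu_i$.
Suppose that $j>\nu_i$. In that case $\pi(\lde S)=\partial_\chi^{\,j}P_i/j!=0$, so the order of $\lde S$ is less than its degree.
By \eqref{jets}, its symbol is a linear combination of monomials $\prod_aT^{r_a}(\lde P_{k_a}[-1])$.
Comparing weights, degrees and orders, we see that each of them satisfies
\begin{equation}\label{count}
\sum_a\nu_{k_a}=j,\qquad\sum_a(d_{k_a}+r_a)=d_i,\qquad\sum_ar_a>0 .
\end{equation}
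In particular $d_{k_a}<d_i$, and so $k_a<i$. Subtract the same combination of the products $\prod_aT^{r_a}(\lde S_{k_a})$ from $\lde S$.
The result is an element of $\z(\wh\ag)$ with the same degree and weight and a smaller order. Repeating this, we write $\lde S$ as a linear combination of
such products, all subject to \eqref{count}.

Consider the corresponding product $\prod_aT^{r_a}S_{k_a}\in\z(\wh\g)$. By \eqref{count} it has degree $d_i$ and is killed by $\pi$.
Since $e^{sD}$ is an automorphism commuting with $T$, it takes this product to a polynomial in $s$ with the leading term $s^j\prod_aT^{r_a}(\lde S_{k_a})$.
The subtraction in (b) therefore lowers $\nu(S)$, while it preserves the degree of $S$ and $\pi(S)$.
After finitely many steps we reach $\nu(S)=\nu_i$, and then $\pi(\lde S)=\lde P_i$. Completeness follows from \eqref{jets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
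We use two results of \cite{PPY} for types $A$ and $C$. The codimension condition in (G) holds for all $e$ \cite[Sec.~3]{PPY}, and
any homogeneous generators $P_i$ satisfy $\sum_i\deg\lde P_i\leqslant(\dim\ag+{\rm rk}\,\g)/2$ \cite[Theorem~2.1]{PPY}.
These results and \eqref{jets} carry over from $\sll_N$ to $\gl_N$.

First we recall why $\deg\lde\De_m=k_m$; cf.\ \cite[Sec.~4]{PPY}. The matrix $[\chi(F_{ij})]$ is a nonzero multiple of the transpose of $e$.
Sums of principal minors are invariant under conjugation, so we may bring this matrix to Jordan form.
Consider a nonzero term of a principal $m\times m$ minor of $[F_{ij}+s\chi(F_{ij})]$ which has degree $m-k$ in $s$. Its factors taken from the Jordan matrix
join the $m$ indices into $k$ chains, each lying in one block. Hence $m\leqslant\la_1+\dots+\la_k$, and so $\deg\lde\De_m\geqslant k_m$.

For $\gl_N$ we have $\sum_mk_m=\sum_ii\la_i$ and $\dim\ag=\sum_i(2i-1)\la_i$. For $\spa_N$, with $o$ the number of odd parts $\la_i$, we have
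\[
\sum_mk_m=\frac12\sum_ii\la_i+\frac o4,\qquad\dim\ag=\frac12\sum_i(2i-1)\la_i+\frac o2 .
\]
In both cases $\sum_mk_m=(\dim\ag+{\rm rk}\,\g)/2$. So $\deg\lde\De_m=k_m$, and (G) holds for the generators $\De_m$.

By \cite[Corollary~2.2 and Theorem~2.3]{M21} (see also \cite{Y22}), the algebra $\z(\wh\g)$ contains the elements
\begin{equation}\label{known}
\sum_{\mu}\binom M\ell^{-1}\frac{m!}{z_\mu}\,\De_\ell[-\mu].
\end{equation}
Here $\mu=(\mu_1,\dots,\mu_\ell)$ runs over the partitions of $m$ with $m-\ell$ even, and $P\mapsto P[-\mu]$ is the linear map taking
$X^\ell$ to $X[-\mu_1]\cdots X[-\mu_\ell]$. For $P$ of degree $\ell$, the sum of $P[-\mu]/z_\mu$ over the partitions of $m$ of length $\ell$ is $\varpi_m(P)/\ell!$.
Hence \eqref{known} is a nonzero multiple of
\[
S_m=\sum_{0\leqslant r<m/2}\frac{(M-m+2r)!}{(M-m)!}\,\varpi_m(\De_{m-2r}).
\]

We have $D\,\varpi_k(P)=\varpi_{k-1}(\partial_\chi P)$, as one sees by taking $P=X^\ell$.
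The number $\nu(\De_m)=m-k_m$ is nondecreasing in $m$. So $\nu(S_m)=m-k_m$, and the terms contributing to
$\lde S_m$ are those with $\nu(\De_{m-2r})=\nu(\De_m)$. Number the boxes of the diagram of $\la$ row by row.
For $r\geqslant1$ the last equality means that each of the boxes $m-2r+1,\dots,m$ begins a row, which is equivalent to $m-2r\geqslant N'$.
Thus $\lde S_m=\phi_m$. By Theorem~\ref{thm:lead} this element belongs to $\z(\wh\ag)$. Since $\pi(\phi_m)=\lde\De_m$,
the $\phi_m$ form a complete set by \eqref{jets}.
\end{proof}

\end{document}
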